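\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathcal E}
\newcommand{\HH}{\mathcal H}
\newcommand{\M}{\mathcal M}
\newcommand{\K}{\mathcal K}
\newcommand{\LL}{\mathcal L}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Beurling-type theorem for inner multipliers]
{The Beurling-type theorem for inner multipliers of infinite degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Beurling-type theorem holds for multiplication by the atomic singular inner function on $A^2_\alpha(\D)$ exactly when $-1<\alpha\le1$. For $-1<\alpha<1$ we also characterize the one-component inner functions that have a power with this property. On the classical Bergman space, the theorem therefore holds for certain infinite Blaschke products and for certain singular inner functions with continuous measure.
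\end{abstract}

\maketitle

\section{Introduction}

Let $T$ be a bounded operator on a Hilbert space, and let $[\E]_T$ be the smallest closed $T$-invariant subspace containing a set $\E$. One says that the \emph{Beurling-type theorem} holds for $T$ if
\[
\M=[\M\ominus T\M]_T
\]
for all closed $T$-invariant subspaces $\M$. Here $\M\ominus T\M$ consists of the vectors of $\M$ orthogonal to $T\M$, which need not be closed. A multiplier $g$ of a function space has the \emph{wandering property} if the Beurling-type theorem holds for the multiplication operator $M_g$. On $H^2$ every nonconstant inner function has this property, by the Wold decomposition. General multipliers of $H^2$ are treated in \cite{KLS}.

For $\alpha>-1$, put $d\mu_\alpha=(\alpha+1)(1-|z|^2)^\alpha dA$, where $dA$ is normalized area measure on the unit disk $\D$. The space $A^2_\alpha$ consists of the holomorphic functions in $L^2(\mu_\alpha)$. Aleman, Richter and Sundberg \cite{ARS} established the wandering property of $z$ for $\alpha=0$, and Shimorin \cite{Sh} did so for $-1<\alpha\le1$. Lin, Xu and Yu \cite{LXY} showed that it fails for $\alpha>1$. Xu and Yu \cite{XY} then found the same range for every power $z^k$, by means of a finite cyclic lifting.

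The problem of deciding which inner functions have the wandering property on the Bergman space goes back to Carswell, Duren and Stessin \cite{CDS}. They exhibited infinite Blaschke products without it; see also \cite{CW,GPS}, and \cite{XY} for finite ones. To our knowledge, no inner function other than a finite Blaschke product was known to have the property on any $A^2_\alpha$. We first settle the basic case, that of the atomic singular inner function
\[
S(z)=\exp\Bigl(-t\,\frac{\xi+z}{\xi-z}\Bigr),\qquad t>0,\quad \xi\in\T.
\]

\begin{thm}\label{t1}
Let $\alpha>-1$. The function $S$ has the wandering property on $A^2_\alpha$ if and only if $\alpha\le1$.
\end{thm}

The operator $M_S$ is not bounded below, whereas the criteria in \cite{Sh01,Sh,XY} apply only to operators that are. Taking roots does not help, since $M_{S^{1/k}}$ is unitarily equivalent to $M_S$.

Our starting point is nevertheless the lifting of Xu and Yu. They pass from $T^k$ to the direct sum of the operators $e^{2\pi ij/k}T$, which runs over all $k$th roots. We sum over all logarithms instead. This leads to an operator inequality that makes sense without a lower bound, and we prove that it implies the Beurling-type theorem.

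The inequality also survives perturbation. We call a nonconstant inner function $\theta$ \emph{one-component} if, for some $\rho\in(0,1)$, it is an unbranched covering of the annulus $\rho<|w|<1$ by the set $\{|\theta|>\rho\}$. This is a known reformulation of Cohn's condition that some sublevel set of $|\theta|$ be connected \cite{Cohn,IU}. Only the covering property is used below.

\begin{thm}\label{t2}
Let $-1<\alpha<1$ and let $\theta$ be a one-component inner function. The following are equivalent.
\begin{enumerate}
\item[\textup{(a)}] Some power $\theta^N$, $N\ge1$, has the wandering property on $A^2_\alpha$.
\item[\textup{(b)}] All sufficiently high powers of $\theta$ have it.
\item[\textup{(c)}] There is an integer $m\ge0$ such that, for every $r<1$,
\[
\|\theta^mf\|^2\le C_r\int_{\{|\theta|>r\}}|f|^2\,d\mu_\alpha,\qquad f\in A^2_\alpha.
\]
\end{enumerate}
\end{thm}

The implication (a)$\Rightarrow$(c) holds for all nonconstant inner functions and all $\alpha>-1$. Theorem~\ref{t2} gives the wandering property for high powers of three kinds of functions: the Blaschke product with zeros $1-2^{-n}$, every finitely atomic singular inner function, and the singular inner function of the Cantor measure.

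Section~\ref{s2} contains the new criterion, the lifting, and the positive half of Theorem~\ref{t1}. Section~\ref{s3} deduces the negative half from \cite{XY}. Section~\ref{s4} proves Theorem~\ref{t2} and works out the examples.

\section{The positive range: an infinite cyclic lifting}\label{s2}

Throughout,
\[
p(w)=w(1+w),\qquad q(w)=(1-w)^3.
\]
The cube is inherited from Shimorin's function $1-(1-w)^3$ in \cite{Sh}.

\begin{thm}[A cubic criterion]\label{crit}
Let $T$ be a contraction on a Hilbert space $\HH$ such that $T^nf\to0$ for every $f$. Suppose that
\begin{equation}\label{e1}
\re\langle q(\lambda T)f,\,p(\lambda T)f\rangle\le0,\qquad f\in\HH,\ \lambda\in\T.
\end{equation}
Then the Beurling-type theorem holds for $T$.
\end{thm}

\begin{proof}
The hypotheses pass to invariant subspaces. It is therefore enough to show that $\LL=[\E]_T$ equals $\HH$, where $\E=\ker T^*$. Let $\K=\HH\ominus\LL$ and let $R$ be the compression of $T$ to $\K$. Since $R^*=T^*|_\K$ is injective, $R$ has dense range.

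\medskip\noindent
\emph{Step 1. The operator $R$ satisfies \eqref{e1}.}

Replacing $T$ by $\lambda T$, we may take $\lambda=1$. For $0<\varepsilon<2/27$, the cubic $D=p-\varepsilon q$ has a zero $r\in(0,1)$, a zero in $(-2,-1)$, and a zero in $(-\infty,-2)$. Thus, for any polynomial $h$, the function $(h-h(r))/D$ is holomorphic near $\overline\D$. It follows that $h(T)e\in\E+D(T)\LL$ for $e\in\E$. Hence $\E+D(T)\LL$ is dense in $\LL$.

Take $f\in\K$, $u\in\LL$ and $e\in\E$. Since $e$ is orthogonal to the range of $p(T)$, \eqref{e1} gives
\[
\re\langle D(T)(f+u)+e,\ p(T)(f+u)\rangle\ge\|p(T)(f+u)\|^2.
\]
Consequently,
\[
\|D(T)f+D(T)u+e\|\ge\|p(T)(f+u)\|\ge\|p(R)f\|.
\]
The infimum of the left side over $u$ and $e$ is $\|D(R)f\|$. Squaring and letting $\varepsilon\to0$, we get $\re\langle q(R)f,p(R)f\rangle\le0$.

\medskip\noindent
\emph{Step 2. The operator $R$ is invertible.}

Expand \eqref{e1} for $R$. The terms $\langle R^jf,R^kf\rangle$ with $j,k\ge1$ contribute at most $14\|Rf\|^2$ in modulus. So
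\[
\re\bigl(\bar\lambda\langle f,Rf\rangle+\bar\lambda^2\langle f,R^2f\rangle\bigr)\le14\|Rf\|^2,\qquad\lambda\in\T.
\]
Averaging against $1+\re(\bar\lambda c)$, for a suitable $c\in\T$, gives $|\langle f,Rf\rangle|\le28\|Rf\|^2$. By polarization,
\[
|\langle f,Rh\rangle|\le56\|Rf\|\,\|Rh\|,\qquad f,h\in\K.
\]
As $R$ has dense range, $\|f\|\le56\|Rf\|$, and $R$ is invertible.

\medskip\noindent
\emph{Step 3. The operator $R$ is an isometry.}

Fix $f\in\K$. For $n\in\Z$ put $\omega_n=\|R^nf\|^2$ and $d_n=\omega_n-\omega_{n+1}\ge0$. Let $(a_n)$ be a finitely supported real sequence. Apply \eqref{e1} for $R$ to the vector $\sum a_n\lambda^nR^nf$, and average over $\lambda$. This gives
\[
\sum_n\omega_n(a_n-3a_{n-1}+3a_{n-2}-a_{n-3})(a_{n-1}+a_{n-2})\le0.
\]
The factor multiplying $\omega_n$ equals $J_n-J_{n-1}$, where
\[
J_n=a_na_{n-1}+a_{n-1}a_{n-2}+a_na_{n-2}-3a_{n-1}^2.
\]
Summing by parts and shifting the sequence $(a_n)$, we find
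\begin{equation}\label{e2}
\sum_nd_n(a_{n+1}a_n+a_na_{n-1}+a_{n+1}a_{n-1})\le3\sum_nd_na_n^2.
\end{equation}
Sequences supported on two consecutive integers show that $(d_n+d_{n+1})^2\le36d_nd_{n+1}$. So either every $d_n$ vanishes, or every $d_n$ is positive and the numbers $v_n=\frac12\log(d_n/d_{n+1})$ are bounded.

Suppose the second alternative holds. With $a_n=b_n/\sqrt{d_n}$, \eqref{e2} becomes
\[
\sum_n(e^{v_n}+e^{-v_n})b_nb_{n+1}+\sum_ne^{v_n-v_{n-1}}b_{n-1}b_{n+1}\le3\sum_nb_n^2.
\]
By truncation we may take $b_n=\rho^{|n|}$ with $0<\rho<1$. Using $e^v+e^{-v}\ge2+v^2$ and $e^v\ge1+v$, we obtain
\begin{multline*}
\sum_nv_n^2b_nb_{n+1}+\sum_nv_n(b_{n-1}b_{n+1}-b_nb_{n+2})\\
\le\sum_n(b_{n+1}-b_n)^2+\frac12\sum_n(b_{n+1}-b_{n-1})^2=O(1-\rho)
\end{multline*}
as $\rho\to1$. Put $\tau=\rho^{-1}-\rho$. Then
\[
|b_{n-1}b_{n+1}-b_nb_{n+2}|\le\tau b_nb_{n+1},\qquad \tau^2\sum_nb_nb_{n+1}=O(1-\rho).
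\]
Since $\tau|v_n|\le(v_n^2+\tau^2)/2$, we conclude that $\sum v_n^2b_nb_{n+1}=O(1-\rho)$. Hence $v_n=0$ for all $n$, and $d_n$ is a positive constant. This is impossible, because $\omega_n\ge0$ for all $n$.

Thus $d_0=0$ for every $f$, and $R$ is an isometry. Finally, $\|f\|=\|R^nf\|\le\|T^nf\|\to0$ for $f\in\K$, so $\K=\{0\}$.
\end{proof}

Put $\Sigma(w)=-\re\bigl(q(w)\overline{p(w)}\bigr)$. If $g:\D\to\D$ is holomorphic, then $M_g^n\to0$ strongly on $A^2_\alpha$, and \eqref{e1} for $M_g$ reads
\begin{equation}\label{e3}
\int_\D\Sigma(\lambda g)|f|^2\,d\mu_\alpha\ge0,\qquad f\in A^2_\alpha,\ \lambda\in\T.
\end{equation}

To verify \eqref{e3}, we lift $\Sigma$ to the upper half-plane $\C_+$. Write $w=e^{i\zeta}$ with $\zeta=x+iy\in\C_+$, and put $x_j=x+2\pi j$ and $\zeta_j=x_j+iy$. Differentiating the expansion $\sum_{j\in\Z}\zeta_j^{-2}=-w/(1-w)^2$ gives
\[
\frac{p(w)}{q(w)}=-2i\sum_{j\in\Z}\zeta_j^{-3}.
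\]
Taking real parts, we obtain the first of the formulas
\begin{equation}\label{e4}
\begin{aligned}
\Sigma(w)&=2|1-w|^6\sum_{j\in\Z}\frac{y(3x_j^2-y^2)}{|\zeta_j|^6},\\
\Xi(w)&:=2|1-w|^6\sum_{j\in\Z}\frac{y}{|\zeta_j|^4}.
\end{aligned}
\end{equation}
Let $Q=[-\pi,\pi)\times(0,\infty)$. Integrals over subsets of $\C_+$ are taken with respect to $dx\,dy$. On $Q$ we have
\begin{equation}\label{e5}
\Xi\asymp y|\zeta|^2\quad(y\le1),\qquad \Xi\asymp y^{-2}\quad(y\ge1).
\end{equation}
Since $|\Sigma|\le3\Xi$ and $|\Sigma(w)|\le16|w|$, it follows that
\begin{equation}\label{e6}
|\Sigma|\le Ce^{-y/2}\,\Xi.
\end{equation}

We call a continuous function $V\ge0$ \emph{log-subharmonic} if $\log V$ is subharmonic or identically $-\infty$. Such functions are subharmonic, and the class is closed under sums, products and maxima. A series of them with locally integrable sum converges locally uniformly, by the sub-mean value inequality, and its sum is again log-subharmonic.

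The next proof tests a subharmonic function against a positive function vanishing at the boundary, in the spirit of \cite{HJS,Sh}.

\begin{prop}[Infinite cyclic lifting]\label{lift}
Let $-1<\beta\le1$. Let $V$ be log-subharmonic on $\C_+$ and $2\pi$-periodic in $x$, with $\int_Q\Xi Vy^\beta<\infty$. Then
\[
\int_Q\Sigma\,Vy^\beta\ge\frac{1-\beta}{3+\beta}\int_Q\Xi\,Vy^\beta.
\]
\end{prop}

\begin{proof}
The function $W=2|1-e^{i\zeta}|^6|\zeta|^{-6}V$ is log-subharmonic on $\C_+$. By \eqref{e4},
\[
\int_Q\Sigma Vy^\beta=\int_{\C_+}(3x^2-y^2)y^{1+\beta}W,\qquad
\int_Q\Xi Vy^\beta=\int_{\C_+}|\zeta|^2y^{1+\beta}W.
\]
Put $H=|\zeta|^{5+\beta}W$, which is subharmonic, and $\Gamma=(y/|\zeta|)^{3+\beta}$. Polar coordinates give
\[
H\Delta\Gamma=(3+\beta)\bigl((2+\beta)x^2-y^2\bigr)y^{1+\beta}W.
\]
Choose nonnegative $\chi_n\in C_c^\infty(\C_+)$, eventually equal to $1$ on each compact set, with $\chi_n+y|\nabla\chi_n|+y^2|\Delta\chi_n|\le C$. Cutoffs in the hyperbolic distance from $i$ will do. Then $\int H\Delta(\chi_n\Gamma)\ge0$, and
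\[
|H\Delta(\chi_n\Gamma)|\le CH\Gamma/y^2=C|\zeta|^2y^{1+\beta}W.
\]
Dominated convergence yields $\int H\Delta\Gamma\ge0$. It remains to note that
\[
3x^2-y^2=\frac4{3+\beta}\bigl((2+\beta)x^2-y^2\bigr)+\frac{1-\beta}{3+\beta}|\zeta|^2.\qedhere
\]
\end{proof}

\begin{cor}\label{c1}
For $-1<\alpha\le1$, the function $S$ has the wandering property on $A^2_\alpha$.
\end{cor}

\begin{proof}
Fix $\lambda\in\T$. There is a M\"obius map $z=z(\zeta)$ of $\C_+$ onto $\D$ with $\lambda S(z(\zeta))=e^{i\zeta}$. It satisfies $1-|z|^2=2y|z'|$. Hence, for a suitable constant $c$, the map
\begin{equation}\label{e7}
f\longmapsto u=c\,(f\circ z)(z')^{1+\alpha/2}
\end{equation}
is unitary from $A^2_\alpha$ onto the space of holomorphic functions in $L^2(\C_+,y^\alpha)$. The function $V=\sum_j|u(\zeta_j)|^2$ is periodic and log-subharmonic, and $\int_QVy^\alpha=\|f\|^2$. Proposition~\ref{lift} gives
\[
\int_\D\Sigma(\lambda S)|f|^2\,d\mu_\alpha=\int_Q\Sigma Vy^\alpha\ge0.
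\]
Now apply Theorem~\ref{crit}.
\end{proof}

\section{The negative range}\label{s3}

We use the following result from the proofs in \cite[Section~3]{XY}, together with the remark in that section. It rests on \cite{LXY}.

\begin{thm}[Xu and Yu]\label{xy}
Let $\alpha>1$, and let $\lambda_n>0$ be such that $n^{\alpha+1}\lambda_n$ has a positive finite limit. Consider the Hilbert space of functions $F=\sum F_nw^n$ with $\|F\|^2=\sum\lambda_n|F_n|^2<\infty$. There are a finite set $E\subset\D\setminus\mathbb R$, symmetric in the real axis, and an integer $m\ge0$ with the following property. If
\[
X=\{F:F|_E=0,\ \operatorname{ord}_0F\ge m\},
\]
then $X\ominus wX$ is spanned by a function that is real on $(-1,1)$ and takes both signs on $(0,1)$.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{t1}]
In view of Corollary~\ref{c1}, we may assume $\alpha>1$. Use \eqref{e7} with $\lambda=1$, and the Paley--Wiener representation
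\[
u(\zeta)=\int_0^\infty\hat u(\tau)e^{i\tau\zeta}\,d\tau,\qquad
\|u\|^2=c_\alpha\int_0^\infty|\hat u(\tau)|^2\tau^{-1-\alpha}\,d\tau.
\]
For $0<s<1$ put
\[
F_s(w)=\sum_{n\ge0}\hat u(n+s)w^n,\qquad \|F\|_s^2=\sum_{n\ge0}\frac{|F_n|^2}{(n+s)^{1+\alpha}}.
\]
Then $\|u\|^2=c_\alpha\int_0^1\|F_s\|_s^2\,ds$, and $M_S$ multiplies each $F_s$ by $w$.

Let $X$ be given by Theorem~\ref{xy} for the norm $\|\cdot\|_{1/2}$. Let $G_s$ minimize $\|F\|_s$ among the $F\in X$ with $F^{(m)}(0)=1$. It spans the orthogonal complement of $wX$ in $X$ for $\|\cdot\|_s$, and it is real on $(-1,1)$ by symmetry. The norms $\|\cdot\|_s$ and $\|\cdot\|_{1/2}$ are equivalent, with constants tending to $1$ as $s\to1/2$. Hence $G_s\to G_{1/2}$ in norm. So, for all $s$ in a compact interval $I\subset(0,1)$ around $1/2$, the function $G_s$ has a zero $c_s\in(0,1)$.

Let $\M$ consist of those $u$ for which $F_s\in X$ for a.e.\ $s\in I$ and $F_s=0$ for a.e.\ $s\notin I$. This subspace is closed and invariant. If $u\in\M\ominus S\M$, then $F_s\in\C G_s$ for a.e.\ $s\in I$. Norm convergence implies convergence of a subsequence in almost every fibre. Therefore every element of $[\M\ominus S\M]_{M_S}$ satisfies $F_s(c_s)=0$ for a.e.\ $s\in I$. The element of $\M$ with $F_s=w^m\prod_{a\in E}(w-a)$ for all $s\in I$ does not.
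\end{proof}

\section{Powers of one-component inner functions}\label{s4}

We begin with a necessary condition. As in \cite[Section~4]{XY}, the obstruction is a zero of a wandering vector, forced by a concentration of mass.

\begin{prop}\label{nec}
Let $\alpha>-1$, and let $g$ be a nonconstant inner function with the wandering property on $A^2_\alpha$. Then, for every $r<1$,
\[
\|gf\|^2\le C_r\int_{\{|g|>r\}}|f|^2\,d\mu_\alpha,\qquad f\in A^2_\alpha.
\]
\end{prop}

\begin{proof}
\emph{Step 1. Cyclic subspaces.}

Suppose that $f_n\in A^2_\alpha$ and $f_n\to f_\infty\not\equiv0$ locally uniformly. By Frostman's theorem, $g(\{f_\infty\ne0\})$ omits only a subset of $\D$ of capacity zero. So there are circles $|w|=r$, with $r$ arbitrarily close to $1$, each covered by the image of a compact subset of $\{f_\infty\ne0\}$. The maximum principle gives
\begin{equation}\label{e8}
\max_{|w|\le r}|k(w)|\le C_r\|k(g)f_n\|
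\end{equation}
for all polynomials $k$ and all large $n$. The same argument applies to each fixed $f_n\not\equiv0$. Hence every element of $\M_n=[f_n]_{M_g}$ is $k(g)f_n$ for a unique holomorphic $k$ on $\D$, and \eqref{e8} persists.

The space $\M_n\ominus g\M_n$ is spanned by $e_n=k_n(g)f_n$, the element of least norm with $k_n(0)=1$. The function $k_n$ has no zeros. Indeed, evaluation at a zero would annihilate $[e_n]_{M_g}$ but not $f_n$.

\medskip\noindent
\emph{Step 2. For $0<|a|<1$, the operator $M_g-a$ is bounded below.}

Otherwise there are $h_n$ with $\|h_n\|\to\infty$ and $\|(g-a)h_n\|\to0$. Then $h_n\to0$ locally uniformly, so Step~1 applies to $f_n=1+h_n$. We have $\|e_n\|\le\|(1-g/a)f_n\|\le C$. By \eqref{e8} and Hurwitz's theorem, a subsequence of $k_n$ converges to a function without zeros. Along it, $|k_n|\ge c>0$ on a disk $|w-a|\le\delta$. Therefore
\[
\|f_n\|^2\le c^{-2}\|e_n\|^2+\delta^{-2}\|(g-a)f_n\|^2\le C,
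\]
a contradiction.

\medskip\noindent
\emph{Step 3. We have $|\langle f,gf\rangle|\le C\|gf\|^2$ for all $f\in A^2_\alpha$.}

Otherwise there are $f_n$ with $\|gf_n\|$ bounded and $|\langle f_n,gf_n\rangle|\to\infty$. The $f_n$ are locally bounded, so we may assume that they converge locally uniformly. If the limit is zero, replace $f_n$ by $f_n+1$ or $f_n-1$; along a subsequence, one of these choices preserves both properties. Thus Step~1 applies.

Write $1-k_n=wl_n$. The projection of $f_n$ onto the closure of $g\M_n$ is $u_n=f_n-e_n=g\,l_n(g)f_n$. Put $\Lambda_n=\|u_n\|$. Then
\begin{equation}\label{e9}
|\langle f_n,gf_n\rangle|\le\Lambda_n\|gf_n\|,
\end{equation}
so $\Lambda_n\to\infty$. By \eqref{e8} applied to $u_n$, the functions $k_n/\Lambda_n$ are locally bounded. They have no zeros and tend to $0$ at the origin. Hurwitz's theorem shows that $k_n/\Lambda_n$, and hence $l_n/\Lambda_n$, tend to $0$ locally uniformly.

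Let $v_n=u_n-l_n(0)gf_n$, so that $\|v_n\|=O(\Lambda_n)$. On $\{|g|\le1/2\}$ we have $|v_nf_n|\le o(\Lambda_n)|gf_n|^2$. On the complement, $|f_n|\le2|gf_n|$. Thus $\langle v_n,f_n\rangle=O(\Lambda_n)$. Together with \eqref{e9}, this gives
\[
\Lambda_n^2=\langle u_n,f_n\rangle=l_n(0)\langle gf_n,f_n\rangle+\langle v_n,f_n\rangle=o(\Lambda_n^2),
\]
which is absurd.

\medskip\noindent
\emph{Step 4. Conclusion.}

Polarizing Step~3 gives $|\langle h,gf\rangle|\le C\|gh\|\,\|gf\|$. With $h=gf$ we get $\|gf\|\le C\|g^2f\|$. Let $T$ be the restriction of $M_g$ to the closure of $gA^2_\alpha$. By this estimate and Step~2, the approximate point spectrum of $T$ misses $\D$.

By the formula of Makai and Zem\'anek \cite{MZ}, the $n$th root of $\inf_{\|h\|=1}\|T^nh\|$ tends to the distance from $0$ to the approximate point spectrum. So, given $r\in(0,1)$, there is an $n$ with $\|g^{n+1}f\|^2\ge2r^{2n}\|gf\|^2$ for all $f$. The set $\{|g|\le r\}$ contributes at most $r^{2n}\|gf\|^2$ to the left side. Hence
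\[
r^{2n}\|gf\|^2\le\int_{\{|g|>r\}}|f|^2\,d\mu_\alpha.\qedhere
\]
\end{proof}

For the converse we need to localize condition (c). Put $\eta=\log(1/|\theta|)$.

\begin{lem}\label{loc}
Let $-1<\alpha<1$ and let $\theta$ satisfy \textup{(c)}. For every $\delta>0$,
\[
\int_{\{\eta\ge2\delta\}}|\theta|^{2m}|f|^2\,d\mu_\alpha\le C_\delta\int_{\{\delta\le\eta\le2\delta\}}|f|^2\,d\mu_\alpha,\qquad f\in A^2_\alpha.
\]
\end{lem}

\begin{proof}
Let $\varrho=1-|z|^2$. We first recall a standard estimate of Donnelly--Fefferman type \cite{DF}. In $L^2(\varrho^{-\alpha}dA)$, the formal adjoint of $\partial$ is $\partial^*=-\bar\partial-\alpha z/\varrho$. The commutators $[\partial^*,\partial]=\alpha\varrho^{-2}$ and $[\partial,z/\varrho]=\varrho^{-2}$ give, for $\phi\in C_c^\infty(\D)$ and in the norm of that space,
\[
\|\partial^*\phi\|^2=\|\partial\phi\|^2-\alpha\|\phi/\varrho\|^2,\qquad
\|\phi/\varrho\|\le\|\partial\phi\|+\|\partial^*\phi\|.
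\]
Hence $(1-|\alpha|^{1/2})\|\phi/\varrho\|\le2\|\partial\phi\|$. By duality, the equation $\bar\partial u=v$ has a solution with
\[
\int|u|^2\,d\mu_\alpha\le C\int\varrho^2|v|^2\,d\mu_\alpha
\]
whenever the right side is finite.

Let $\chi$ be a smooth function of $|\theta|^2$, equal to $0$ for $\eta\le\delta$ and to $1$ for $\eta\ge2\delta$. The Schwarz--Pick lemma gives $\varrho|\bar\partial\chi|\le C$. Solve $\bar\partial u=f\bar\partial\chi$ as above. Then $h=\chi f-u$ belongs to $A^2_\alpha$, and $h=-u$ on $\{\eta<\delta\}$. By (c), in the norm of $L^2(\mu_\alpha)$,
\[
\|\theta^m\chi f\|\le\|\theta^mh\|+\|u\|\le C\|u\|.
\]
The lemma follows, since $\bar\partial\chi$ is supported in $\{\delta\le\eta\le2\delta\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t2}]
The implication (b)$\Rightarrow$(a) is trivial, and (a)$\Rightarrow$(c) is Proposition~\ref{nec} for $g=\theta^N$. Assume (c). By Theorem~\ref{crit}, it suffices to prove \eqref{e3} for $\theta^N$ when $N$ is large. Fix $\lambda\in\T$ and $f\not\equiv0$, and put $g=\lambda\theta^N$. All constants below are independent of $N$, $\lambda$ and $f$.

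\medskip\noindent
\emph{Step 1. Lifting to a strip.}

Choose $\eta_0>0$ such that $\theta$ is a covering over $e^{-\eta_0}<|w|<1$, and put $L=N\eta_0$. Then $g$ is a covering over $e^{-L}<|w|<1$. So there are holomorphic maps $z_\nu$ from the strip $0<y<L$ into $\D$ such that, for each $\zeta$, the points $z_\nu(\zeta)$ list the solutions of $g(z)=e^{i\zeta}$ once each. The function
\[
\Omega=\frac{\alpha+1}\pi\sum_\nu|f(z_\nu)|^2(1-|z_\nu|^2)^\alpha|z_\nu'|^2
\]
is $2\pi$-periodic. For bounded Borel functions $\Phi$,
\begin{equation}\label{e10}
\int_{\{\eta<\eta_0\}}\Phi(g)|f|^2\,d\mu_\alpha=\int_{Q\cap\{y<L\}}\Phi(e^{i\zeta})\,\Omega,
\end{equation}
and $y$ corresponds to $N\eta$.

Fix $\beta$ with $\max(\alpha,0)<\beta<1$. We have
\[
\Delta\log\frac{(1-|z_\nu|^2)^\alpha}{y^\beta}=\frac\beta{y^2}-\alpha\Bigl(\frac{2|z_\nu'|}{1-|z_\nu|^2}\Bigr)^2,
\]
while the Schwarz--Pick lemma gives
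\[
\frac{2|z_\nu'|}{1-|z_\nu|^2}\le\frac{\pi/L}{\sin(\pi y/L)}.
\]
Hence there is $\delta\in(0,\eta_0/4)$, independent of $N$, such that $V=\Omega/y^\beta$ is log-subharmonic for $0<y<4\delta N$.

\medskip\noindent
\emph{Step 2. Extension to the half-plane.}

Assume $\delta N>1$ and $N\ge2m$. Put
\[
Y=3\delta N,\qquad M=\max_{y=Y}V,\qquad I=\int_{\{\delta\le\eta\le2\delta\}}|f|^2\,d\mu_\alpha.
\]
The sub-mean value inequality on unit disks, \eqref{e10} and Lemma~\ref{loc} give
\begin{equation}\label{e11}
M\le C\int_{\{2\delta\le\eta\le4\delta\}}|f|^2\,d\mu_\alpha\le CI.
\end{equation}
Let $\kappa=(1-\beta)/(3+\beta)$. By \eqref{e6}, we can fix $\varepsilon\in(0,1/4]$ so small that
\begin{equation}\label{e12}
|\Sigma|(1-e^{-\varepsilon y})\le\tfrac\kappa2\,\Xi e^{-\varepsilon y}\qquad\text{on }\C_+.
\end{equation}
Define
\[
V_1=\begin{cases}\max(e^{-\varepsilon y}V,\ Me^{-\varepsilon Y}),&y<Y,\\ Me^{-\varepsilon Y},&y\ge Y.\end{cases}
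\]
This function is continuous and attains its minimum at every point of the line $y=Y$. It is therefore log-subharmonic on $\C_+$. Since $\beta<1$, \eqref{e5} shows that $\Xi y^\beta$ is integrable over $Q$, so Proposition~\ref{lift} applies to $V_1$.

Write $Q_Y=Q\cap\{y<Y\}$. On $Q$ we have $0\le V_1-1_{Q_Y}e^{-\varepsilon y}V\le Me^{-\varepsilon Y}$. Consequently,
\[
\int_{Q_Y}\Sigma e^{-\varepsilon y}\Omega\ge\kappa\int_{Q_Y}\Xi e^{-\varepsilon y}\Omega-CMe^{-\varepsilon Y}.
\]

\medskip\noindent
\emph{Step 3. Absorption of the errors.}

By \eqref{e12}, the last inequality implies
\[
\int_{Q_Y}\Sigma\,\Omega\ge\frac\kappa2\int_{Q_Y}\Xi e^{-\varepsilon y}\Omega-CMe^{-\varepsilon Y}.
\]
In the integral on the right, keep only the band $\delta N\le y\le2\delta N$, where $\Xi\ge cN^{-2}$. With \eqref{e10} and \eqref{e11}, we obtain
\[
\int_{\{\eta<3\delta\}}\Sigma(g)|f|^2\,d\mu_\alpha\ge\bigl(cN^{-2}e^{-2\varepsilon\delta N}-Ce^{-3\varepsilon\delta N}\bigr)I.
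\]
On the rest of the disk, $|\Sigma(g)|\le16|\theta|^N$. So Lemma~\ref{loc} gives
\[
\int_{\{\eta\ge3\delta\}}|\Sigma(g)|\,|f|^2\,d\mu_\alpha\le Ce^{-3\delta N}I.
\]
For large $N$ the positive term dominates both errors. This proves \eqref{e3}.
\end{proof}

We close with examples. Let $\theta$ have zeros $a_n$ and singular measure $\sigma$. Put $\tau=\sum(1-|a_n|^2)\delta_{a_n}+2\sigma$ and $E=\operatorname{supp}\tau$. Then
\[
\frac{z\theta'(z)}{\theta(z)}=\int\frac{z\,d\tau(a)}{(z-a)(1-\bar az)}.
\]
Let $K$ be a large absolute constant. If $\dist(z,E)\ge K(1-|z|)$ and $\xi=z/|z|$, then the integrand equals $|\xi-a|^{-2}(1+O(1/K))$ along the whole segment from $z$ to $\xi$. For such $z$,
\begin{equation}\label{e13}
\eta(z)\asymp(1-|z|)|\theta'(\xi)|\asymp(1-|z|)\Bigl|\frac{\theta'(z)}{\theta(z)}\Bigr|.
\end{equation}
Now suppose that
\begin{equation}\label{e14}
\eta(z)\ge\eta_0>0\quad\text{whenever}\quad\dist(z,E)<K(1-|z|).
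\end{equation}
By \eqref{e13}, the lifts of a smooth path in $e^{-\eta_0}<|w|<1$ have bounded hyperbolic length. They can therefore be continued to the end, and $\theta$ is one-component.

To check (c), we use Luecking's theorem \cite{Lu}. Suppose a measurable set $G$ occupies a proportion at least $\gamma>0$ of every hyperbolic disk of radius $R$. Then $\|f\|^2\le C\int_G|f|^2d\mu_\alpha$ on $A^2_\alpha$, with $C$ depending only on $\alpha$, $R$ and $\gamma$.

\begin{example}
Let $\theta$ be the Blaschke product with zeros $1-2^{-n}$, $n\ge1$. The points in \eqref{e14} lie in a Stolz region at $1$, hence within bounded hyperbolic distance of the zeros. So \eqref{e14} follows from the Schwarz--Pick lemma. Moreover, $|\theta'(\xi)|\le C/|1-\xi|$ on $\T$. By \eqref{e13}, each set $\{|\theta|>r\}$ contains the complement of a Stolz region, and Luecking's theorem gives (c) with $m=0$. Thus all high powers of $\theta$ are infinite Blaschke products with the wandering property on $A^2_\alpha$, for each fixed $\alpha\in(-1,1)$.
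\end{example}

\begin{example}
Let $\theta$ be singular, with measure $\sigma\ne0$ and support $E$. Suppose that for some $\gamma>0$:
\begin{enumerate}
\item[(i)] $\sigma(J)\ge\gamma|J|$ for every arc $J$ centred on $E$;
\item[(ii)] every arc $J$ contains an arc of length $\gamma|J|$ that misses $E$.
\end{enumerate}
Finite sums of point masses and the middle-thirds Cantor measure on an arc satisfy both conditions. Here $\eta$ is the Poisson integral of $\sigma$, so (i) gives \eqref{e14}.

We verify (c) with $m=1$. Given $z$, condition (ii) provides $\xi\in\T$ with $|\xi-z|\le2(1-|z|)$ and $\dist(\xi,E)\ge c(1-|z|)$. Comparing Poisson kernels on $E$, we see that $z'=(1-\varepsilon(1-|z|))\xi$ satisfies $\eta(z')\le C\varepsilon\eta(z)$. Hence there is a point $z'$, within bounded hyperbolic distance of $z$, with $\eta(z')\le\eta(z)/12$.

Let $Y>0$. By Harnack's inequality, the set $\{|\eta-Y|\ge Y/2\}$ contains a hyperbolic disk of fixed radius about $z$ if $\eta(z)\ge3Y$, and about $z'$ otherwise. Luecking's theorem gives
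\[
\int(\eta-Y)^2|h|^2\,d\mu_\alpha\ge cY^2\|h\|^2,\qquad h\in A^2_\alpha,\ Y>0.
\]
Fix $f\not\equiv0$ and $s>0$. Put $\Phi(s)=\|\theta^sf\|^2$, and let $Y(s)$ be the mean of $\eta$ for the probability measure $|\theta^sf|^2d\mu_\alpha/\Phi(s)$. Then $\Phi'=-2Y\Phi$, and $-Y'/2$ is the variance of $\eta$. So $Y'\le-2cY^2$, whence $Y(s)\le1/(2cs)$ and $\Phi(1)\le s^{1/c}\Phi(s)$ for $s\ge1$.

Given $\delta>0$, take $s=\max(1,1/(c\delta))$. Chebyshev's inequality gives
\[
\|\theta f\|^2\le s^{1/c}\Phi(s)\le2s^{1/c}\int_{\{\eta<\delta\}}|f|^2\,d\mu_\alpha,
\]
which is (c). Thus, for each $\alpha\in(-1,1)$, the singular inner function of $N\sigma$ has the wandering property on $A^2_\alpha$ for all large integers $N$.
\end{example}

\begin{example}
Condition (c) is not automatic. Suppose an inner function $\theta$ has a radial limit $a$ at $1$, with $0<|a|<1$. By Lindel\"of's theorem, $\theta\bigl((t-z)/(1-tz)\bigr)\to a$ locally uniformly as $t\to1$. Let $f_t$ be the normalized reproducing kernel of $A^2_\alpha$ at $t$. A change of variables gives
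\[
\|\theta^mf_t\|\to|a|^m,\qquad\int_{\{|\theta|>r\}}|f_t|^2\,d\mu_\alpha\to0\quad(r>|a|).
\]
By Proposition~\ref{nec}, no power of $\theta$ has the wandering property on any $A^2_\alpha$. This applies to the one-component functions $(S+a)/(1+\bar aS)$; compare the negative examples in \cite{CDS}. In particular, for $-1<\alpha\le1$, the function $S$ is the only one among its Frostman shifts that has the wandering property.
\end{example}

\begin{remark}
Theorem~\ref{t2} does not cover $\alpha=1$, where the lower bound in Proposition~\ref{lift} leaves no room for errors. It also does not determine the least admissible power. For inner functions that are not one-component, we have only the necessary condition of Proposition~\ref{nec}.
\end{remark}

\end{document}
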